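\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Rmk}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\x}{\times}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vt}{\vartheta}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title[Arnold's problem on linked spheres]{Lagrange multipliers and Arnold's problem on linked spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnold asked whether an exact symplectomorphism of $\T^n\x B$, with $B\subset\R^n$ homeomorphic to a ball, has $2^n$ fixed points counted with multiplicity as soon as the boundary spheres are linked with their images. We show that the answer is negative for every $n\geq2$, even for convex $B$, and we determine exactly which domains admit a counterexample without fixed points: those whose boundary contains a piece of a cylinder with rational generators. For all other domains, the round ball included, a Rabinowitz action functional with $n$ Lagrange multipliers gives at least $2n$ fixed points in the nondegenerate case, and at least $2n+2$ if $n\geq3$. This is Arnold's number for $n\leq3$.
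\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The Poincar\'e--Birkhoff theorem provides two fixed points for an area-preserving map of an annulus which turns the boundary circles in opposite directions. In 1965 Arnold proposed a version in higher dimensions in which the twist is expressed by a linking of spheres, see \cite{Ar1} and \cite[Problem 1965-2]{Ar2}. Published results on this problem need additional hypotheses on the map, see subsection \ref{history}. Here we assume the linking condition alone. Our tool is Kang's action functional \cite{Ka}, which has one Lagrange multiplier for each function in a Poisson-commuting tuple. We apply it to the momenta $p_1,\dots,p_n$ and let their common level vary.

Let $\T^n=\R^n/\Z^n$, let $B\subset\R^n$ be a compact domain, and put $\Omega=\T^n\x B$ and $\lambda=\la p,dq\ra$. A diffeomorphism $A$ of $\Omega$ is {\em globally canonical} if it is homotopic to the identity and $A^*\lambda-\lambda$ is exact. We fix a lift $(q,p)\mapsto(Q(q,p),P(q,p))$ of $A$ to $\R^n\x B$. Then $P$ and the {\em displacement}
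$$
\vt:=Q-q
$$
are maps from $\Omega$ to $\R^n$.

\begin{Def}
We call $A$ {\em linked} if $\vt$ has no zero on $\p\Omega$ and the Brouwer degree
$$
d:=\deg\big(\vt(q,\cdot),B,0\big)
$$
is not zero.
\end{Def}

The integer $d$ does not depend on $q$. It is the linking number of the sphere $\{q\}\x\p B$ with its image inside $\R^n\x\p B$.

\medskip
\noindent\textbf{Assumptions on domains and maps.}
\begin{itemize}
\item $B$ is homeomorphic to a closed ball and has smooth boundary. All maps are smooth.
\item $A$ is not assumed to be a Hamiltonian diffeomorphism, a monotone twist map, or close to an integrable map.
\end{itemize}

\noindent\textbf{Convention and notations.}
\begin{itemize}
\item In lower bounds we count only the points of $\Omega$ with $\vt=0$ and $P=p$, that is, fixed points of the lift modulo $\Z^n$. Such a point is {\em nondegenerate} if $1$ is not an eigenvalue of $dA$ there.
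\item $\nu$ is the outward unit normal of $\p B$, and $T_a:=\T^n\x\{a\}$.
\item Hamilton's equations read $\dot q=\p_pH$, $\dot p=-\p_qH$.
\end{itemize}

\medskip
\noindent\textbf{Arnold's problem.} {\em Does every linked globally canonical diffeomorphism of $\Omega$ have at least $2^n$ fixed points, counted with multiplicity?}

\medskip
As usual, we read this as a lower bound for maps with nondegenerate fixed points. The answer depends on the following property of $B$.

\begin{Def}
We say that $\p B$ {\em contains a rational cylinder} if there are a vector $e\in\Z^n\setminus\{0\}$ and a nonempty open set $\Gamma\subset\p B$ with $\la\nu,e\ra=0$ on $\Gamma$.
\end{Def}

In that case $\p B$ contains segments parallel to $e$. So there is no rational cylinder if $B$ is strictly convex. There is none if $\p B$ is real analytic either, since $\la\nu,e\ra\neq0$ at a maximum of $\la e,\cdot\ra$. On the other hand, for $n\geq2$ there are convex domains arbitrarily $C^1$-close to the round ball which have a small flat face orthogonal to a coordinate axis, and these contain rational cylinders.

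\subsection{Fixed points}\mbox{}

\medskip
\noindent\textbf{Theorem A.} {\em Suppose that $\p B$ contains no rational cylinder, and let $A$ be a linked globally canonical diffeomorphism of $\T^n\x B$. Then $A$ has a fixed point. If all fixed points are nondegenerate, there are at least $2n$ of them, and at least $2n+2$ when $n\geq3$.}

\begin{Rmk}
For $n=1,2,3$ these bounds are $2,4,8$, and they are optimal. Indeed, let $a$ be an interior point of $B$ and let $\chi$ be a bump function at $a$. For small $\epsilon$, the short-time maps of $\frac12|p-a|^2+\epsilon\chi(p)\sum_i\cos2\pi q_i$ are linked and have exactly $2^n$ fixed points, all nondegenerate.
\end{Rmk}

\subsection{Counterexamples}\mbox{}

\medskip
\noindent\textbf{Theorem B.} {\em Let $n\geq2$ and suppose that $\p B$ contains a rational cylinder. For every integer $d\neq0$ there is a function $H\in C^\infty(\Omega)$ whose Hamiltonian flow $\phi^t$ preserves $\Omega$ and has the following property. For all small $t>0$, the map $\phi^t$ is globally canonical and linked with linking number $d$, and it has no fixed point at all.}

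\medskip
If the boundary is not required to be invariant, the same construction works on every domain.

\medskip
\noindent\textbf{Corollary B.} {\em Let $n\geq2$ and $d\neq0$, and let $B$ be arbitrary, for instance the round ball. There is a compactly supported autonomous Hamiltonian on $T^*\T^n$ whose time-one map has no fixed point in $\T^n\x B$, although its displacement is nowhere zero on $\T^n\x\p B$ and has degree $d$ there.}

\medskip
Theorems A and B together give a classification.

\medskip
\noindent\textbf{Corollary C.} {\em For every $n\geq2$, the linking condition forces a fixed point on $\T^n\x B$ if and only if $\p B$ contains no rational cylinder. In particular, Arnold's problem has a negative answer in every dimension $2n\geq4$. In dimensions four and six the bound $2^n$ holds for a given $B$ if and only if $\p B$ contains no rational cylinder.}

\subsection{The action functional}
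The torus $T_a$ is a level of the commuting functions $p_1,\dots,p_n$ and consists of a single leaf. Its leafwise intersections under $A$ are the points where $P=p=a$. They are detected by a Rabinowitz functional $\A_a$ with $n$ multipliers, which we discretize. After a normalization, the derivative of $\A_a$ with respect to $a$ is $-\vt$. Hence the fixed points of $A$ are the critical points of $\A$, with $a\in B$ regarded as one more variable.

The linking condition does not provide an isolating block for $\A$. Instead, when there is no rational cylinder, the boundary contributes critical tori, whose values are interspersed among those of the fixed points. We remove these tori by twisting with nontrivial characters of $\Z^n$. What remains is a family of exact complexes over $S^{2n-1}$, generated by the fixed points, whose class in $K$-theory is $\pm d$. Theorem A comes from estimating the rank of such a family.

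\medskip
\noindent\textbf{Further directions.} For $n\geq4$ and domains without rational cylinders, in particular for the round ball, we obtain $2n+2$ and not $2^n$. We do not know whether $2^n$ holds in this case. Remark \ref{rmk:rank} describes the difficulty.

\subsection{History and related results}\label{history}
Conley and Zehnder \cite{CZ} obtained $n+1$ fixed points, and $2^n$ nondegenerate ones, for Hamiltonians which equal a nondegenerate quadratic polynomial in $p$ near the boundary. Banyaga and Gol\'e \cite{BG} proved Arnold's statement for symplectic twist maps, and Gol\'e \cite{Go} extended the Conley--Zehnder theorem to cotangent bundles. In \cite{Go} the problem is stated for the round ball. Theorem A applies to that formulation, while Theorem B concerns the more general domains of \cite{Ar2}.

Fonda and Ure\~na \cite{FU1,FU2} treated Hamiltonian flows which need not preserve the boundary, assuming for instance that $\vt$ avoids the inward normal rays or the outward ones. Fonda and Gidoni \cite{FG} gave a version with cones. These hypotheses restrict the direction of $\vt$, whereas linking only concerns its degree. Corollary B shows that in their setting a degree condition is not enough.

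Floer theory for the Rabinowitz functional is due to Cieliebak and Frauenfelder \cite{CF}. Albers and Frauenfelder \cite{AF} related it to leafwise intersections, and Kang \cite{Ka} introduced the version with several multipliers. The discretization in Section \ref{sec:functional} is the method of broken trajectories of Chaperon, Laudenbach and Sikorav \cite{Ch,LS,Si}. The boundary count in Lemma \ref{lem:morse} goes back to Morse \cite{Mo}. Linear rank bounds similar to those of Section \ref{sec:count} are known for torus actions and for free complexes with homology of finite length \cite{AP,ABI}. The curve in Lemma \ref{lem:zigzag} is a form of the zigzag familiar from Legendrian fronts.

\section{The boundary of the annulus}\label{sec:boundary}

In Sections \ref{sec:boundary}--\ref{sec:count} we assume that $\p B$ contains no rational cylinder and that $A$ is linked and globally canonical. Write $A^*\lambda-\lambda=dS$ and put $W:=S-\la p,\vt\ra$. Then
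\begin{equation}\label{eq:W}
dW=\la P-p,dQ\ra-\la\vt,dp\ra .
\end{equation}

\begin{Lemma}\label{lem:tori}
We have $A(T_a)=T_a$ for every $a\in\p B$.
\end{Lemma}
\begin{proof}
The characteristics of $\p\Omega$ are the lines of direction $\nu(a)$ in the tori $T_a$, and $A$ permutes them. For each $e\in\Z^n\setminus\{0\}$, the set $\{\la\nu,e\ra\neq0\}$ is open and dense in $\p B$. By Baire's theorem, the points $a$ at which $\nu(a)$ has rationally independent components are dense.

For such a point, $T_a$ is the closure of one characteristic. Hence $A(T_a)\subset T_{a'}$ for some $a'$. The form $\la a',dQ\ra-\la a,dq\ra$ is exact on $T_a$ and $Q-q$ is periodic, so $a'=a$. By continuity $P=p$ on all of $\p\Omega$. Finally, an embedding of $T_a$ into itself is onto.
\end{proof}

By \eqref{eq:W} and Lemma \ref{lem:tori}, the restriction of $W$ to $\p\Omega$ is a function $h$ of $p\in\p B$ alone, and
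\begin{equation}\label{eq:h}
dh=-\la\vt(q,\cdot),dp\ra\big|_{T\p B}\qquad\text{for every }q\in\T^n .
\end{equation}

We may assume that $h$ is a Morse function. Indeed, let $u$ be a $C^1$-small function on $B$, supported in a collar over which $\vt\neq0$. Composing $A$ with $(q,p)\mapsto(q-\nabla u(p),p)$ replaces $h$ by $h+u|_{\p B}$. It does not change $d$, the set of fixed points, or the germ of $A$ at those points.

If $b$ is a critical point of $h$, then $\vt(q,b)$ is a nonzero multiple of $\nu(b)$ for every $q$. So the sign of $\la\vt(q,b),\nu(b)\ra$ does not depend on $q$. We call $b$ {\em positive} or {\em negative} according to this sign, and we write $\ind b$ for its Morse index with respect to $h$.

\begin{Lemma}\label{lem:morse}
$\displaystyle 1-\sum_{b\ \mathrm{positive}}(-1)^{\ind b}=(-1)^nd$.
\end{Lemma}
\begin{proof}
Fix $q$. By \eqref{eq:h} there is a Morse function $g$ on $B$ with $g=h$ and $\nabla g=-\vt(q,\cdot)$ along $\p B$. The positive critical points of $h$ are those at which $g$ increases in the inward direction. By Morse theory on a manifold with boundary \cite{Mo}, the Euler characteristic $\chi(B)=1$ is the sum of $(-1)^{\mathrm{index}}$ over these points and over the interior critical points of $g$. The interior points contribute $\deg(\nabla g,B,0)=(-1)^nd$.
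\end{proof}

\section{An action functional with $n$ Lagrange multipliers}\label{sec:functional}

\subsection{The functional}
For $a\in B$ we use $y=p-a$ as fibre coordinate on $T^*\T^n$, so that $T_a$ becomes the zero section. In this coordinate $A|_{T_a}$ is the embedding
$$
\iota_a(q):=\big(Q(q,a),\,P(q,a)-a\big).
$$
By \eqref{eq:W} it pulls the Liouville form back to $d_qW(\cdot,a)$. So its image $L_a$ is an exact Lagrangian torus. By Lemma \ref{lem:tori}, $L_a$ is the zero section when $a\in\p B$.

Choose a smooth homotopy $c_t:B\to B$ from a constant map with value in $\p B$ to the identity. Then $t\mapsto\iota_{c_t(a)}$ is an exact Lagrangian isotopy from the zero section to $L_a$. We extend its generating Hamiltonians to compactly supported functions on $T^*\T^n$, smoothly in $(t,a)$. This gives a smooth family of Hamiltonian isotopies whose time-one maps $\varphi_a$ send the zero section to $L_a$. We need such a map for each level separately, but not one for $A$ itself.

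Subdividing the time interval, write $\varphi_a=\varphi_{a,N}\circ\dots\circ\varphi_{a,1}$ with all factors $C^1$-close to the identity. Each factor has a generating function $\sigma_{a,j}$ on $\T^n\x\R^n$, smooth in $a$ and locally constant outside a compact set, such that on the universal cover
\begin{equation}\label{eq:gen}
\varphi_{a,j}(x,y)=(X,Y)\iff x=X+\p_y\sigma_{a,j}(X,y),\quad Y=y+\p_X\sigma_{a,j}(X,y).
\end{equation}

A {\em discrete loop} is a tuple $v=(x_1,\dots,x_N,y_0,\dots,y_{N-1})$ of vectors in $\R^n$, taken modulo simultaneous translation of the $x_j$ by $\Z^n$. For a discrete loop $v$ and $\eta\in\R^n$ we set
\begin{equation}\label{eq:A}
\A_a(v,\eta):=\la y_0,x_1-x_N\ra+\sum_{j=2}^N\la y_{j-1},x_j-x_{j-1}\ra+\sum_{j=1}^N\sigma_{a,j}(x_j,y_{j-1})-\la\eta,y_0\ra .
\end{equation}
The first three terms form the discrete Hamiltonian action. The last term imposes the $n$ constraints $p=a$ with multipliers $\eta_1,\dots,\eta_n$. Thus \eqref{eq:A} is a finite-dimensional version of the perturbed functional of \cite{Ka}.

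Put $x_0:=x_N+\eta$ and $\kappa:=nN$. We take as coordinates $x:=x_N\in\T^n$ and $\xi:=(x_j-x_{j-1},y_{j-1})_{1\leq j\leq N}\in\R^{2\kappa}$. The functions $\A_a$ combine to a function $\A$ on
$$
E:=\T^n\x B\x\R^{2\kappa}.
$$
It is the sum of the quadratic form $\sum_{j=1}^N\la y_{j-1},x_j-x_{j-1}\ra$ in $\xi$, which is nondegenerate of index $\kappa$, and a bounded function with bounded derivatives. In particular $\A$ satisfies the Palais--Smale condition.

\subsection{Critical points}
By \eqref{eq:gen}, the equation $\p_\xi\A=0$ says that
$$
y_0=0,\qquad\varphi_{a,j}(x_{j-1},y_{j-1})=(x_j,y_j)\quad(1\leq j\leq N),
$$
where the last of these equations defines $y_N$. At a solution, $\p_x\A=y_N$. The Jacobian of $\p_\xi\A$ with respect to $(y_0,x_1,y_1,\dots,y_{N-1},x_N)$ is block triangular with invertible diagonal blocks. So $\Sigma:=\{\p_\xi\A=0\}$ is cut out transversally, and so is its fibre $\Sigma_a$ over each $a$. Moreover $(x,\p_x\A)$ maps $\Sigma_a$ diffeomorphically onto $L_a$. We identify $\Sigma$ with $\Omega$ by letting $(q,a)$ correspond to the point of $\Sigma_a$ above $\iota_a(q)$.

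The restrictions of $\A$ and $W$ to $\Sigma_a$ have the same differential. After subtracting a smooth function of $a$ from $\A$, we therefore have $\A|_\Sigma=W$.

\begin{Prop}\label{prop:crit}
At the point $(q,a)\in\Sigma$,
$$
\p_x\A=P(q,a)-a,\qquad\p_a\A=-\vt(q,a).
$$
Hence the critical points of $\A$ correspond bijectively to the fixed points of $A$, and nondegenerate ones correspond to each other.
\end{Prop}
\begin{proof}
The first formula holds by construction. It gives $d(\A|_\Sigma)=\la P-a,dQ\ra+\la\p_a\A,da\ra$. Comparison with \eqref{eq:W} gives the second formula. Since $\Sigma$ is cut out transversally, a zero of $d\A$ is regular if and only if it is a regular zero of $(P-p,\vt):\Omega\to\R^{2n}$. This means that $dA-\mathrm{id}$ is invertible.
\end{proof}

\begin{Lemma}\label{lem:bott}
The restriction of $\A$ to $\p E$ is Morse--Bott. Its critical manifolds are the tori $\Sigma_b$, where $b$ runs through the critical points of $h$. Each of them projects diffeomorphically to $\T^n$, has index $\kappa+\ind b$, and has orientable negative bundle. The derivative of $\A$ in the inward direction is positive along $\Sigma_b$ if $b$ is positive, and negative if $b$ is negative.
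\end{Lemma}
\begin{proof}
Let $a\in\p B$. As $L_a$ is the zero section, the critical set of $\A_a$ is $\Sigma_a$, and it projects diffeomorphically to $\T^n$. It is Morse--Bott because it is cut out transversally by $\p_\xi\A_a$.

Since $\A_a$ is a bounded perturbation of a quadratic form of index $\kappa$, the pair formed by its domain and a very low sublevel set is homotopy equivalent to $\T^n\x(D^\kappa,\p D^\kappa)$. The same pair is described by the negative disc bundle of the only critical manifold $\Sigma_a$. So this bundle has rank $\kappa$ and is orientable.

The union $\Sigma_\p$ of the $\Sigma_a$ with $a\in\p B$ is the fibrewise critical set of $\A|_{\p E}$ over $\p B$, and $\A=h$ on it. This identifies the critical manifolds. Along $\Sigma_b$, the tangent space of $\Sigma_\p$ is orthogonal to the fibre for the Hessian, and together they span $T\p E$. Hence the normal Hessian is the direct sum of that of $\A_b$ and the constant form $\mathrm{Hess}_b\,h$. The last assertion follows from $\la\p_a\A,-\nu\ra=\la\vt,\nu\ra$.
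\end{proof}

\subsection{The filtered complex}
Let $R:=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$ be the group ring of $\Z^n$. Let $K$ be the Koszul complex of $t_1-1,\dots,t_n-1$. It is a free resolution of the trivial module $\C$. We write $[m]$ for the shift which raises homological degrees by $m$.

\begin{Prop}\label{prop:complex}
Suppose that the fixed points of $A$ are nondegenerate. Then there is a bounded complex $C$ of finitely generated free $R$-modules, homotopy equivalent to $K[\kappa]$, with a filtration by subcomplexes whose successive quotients are, in some order,
\begin{itemize}
\item one shifted copy of $R$ for each fixed point, and
\item one copy of $K[\kappa+\ind b]$ for each positive critical point $b$ of $h$.
\end{itemize}
\end{Prop}
\begin{proof}
Adding small functions which are constant near the critical points and the tori $\Sigma_b$, we may assume that all these have distinct values. Put $E^c:=\{\A\leq c\}$ and let a tilde denote the preimage in the universal cover of $E$. We first compute the $R$-module $H_*(\tilde E^{c+\epsilon},\tilde E^{c-\epsilon};\C)$.

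Let $\rho\geq0$ be a defining function of $B$. The double $DB:=\{(a,s)\mid s^2=\rho(a)\}$ is a closed manifold. Pull $\A$ back to $\T^n\x DB\x\R^{2\kappa}$. The involution $s\mapsto-s$ preserves this function and has quotient $E$. So the homology in question is the invariant part of the corresponding homology of the double. By Proposition \ref{prop:crit} and Lemma \ref{lem:bott}, the pulled-back function is Morse--Bott, and its critical manifolds are of two kinds.

Each fixed point gives two nondegenerate critical points, which are exchanged by the involution. Their invariant contribution is one copy of $R$ in a single degree.

Each critical point $b$ of $h$ gives the torus $\Sigma_b\subset\{s=0\}$. Here the Hessian acquires the additional summand $2(\p_\rho\A)\,ds^2$. By the Thom isomorphism the torus contributes the trivial module $\C$ in a single degree. If $b$ is positive, this degree is $\kappa+\ind b$ and the involution acts trivially. If $b$ is negative, the involution reverses the orientation of the negative bundle, and the invariant part is zero.

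Now filter the singular chain complex of $(\tilde E^c,\tilde E^{-c})$, for large $c$, by sublevel sets which separate the critical values. Each quotient has homology in at most one degree. It therefore receives a quasi-isomorphism from $0$, from a shift of $R$, or from $K[\kappa+\ind b]$. Lifting the attaching maps to these free complexes one after another, we obtain a filtered free complex $C$ with the stated quotients and a quasi-isomorphism from $C$ to the chain complex.

Finally, $(E^c,E^{-c})$ is homotopy equivalent to $\T^n\x B\x(D^\kappa,\p D^\kappa)$, and $B$ is contractible. So the homology of $C$ is the trivial module in degree $\kappa$. Thus $C$ is homotopy equivalent to $K[\kappa]$.
\end{proof}

\section{Counting fixed points}\label{sec:count}

\subsection{Exact complexes on a punctured ball}
Let $\Delta\subset(\C^*)^n$ be a small open ball around $\mathbf 1=(1,\dots,1)$, and put $\Delta^*:=\Delta\setminus\{\mathbf 1\}\simeq S^{2n-1}$. By a {\em based exact complex} we mean a bounded exact complex $(V,D)$ of continuous complex vector bundles on $\Delta^*$, with a frame in each degree. Declare the frames orthonormal. Then $D+D^*:V_{\mathrm{odd}}\to V_{\mathrm{even}}$ is invertible, and we let
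$$
\tau(V)\in[\Delta^*,\GL(\C)]=\pi_{2n-1}(\GL(\C))\cong\Z
$$
be its stable homotopy class. This is the difference construction of \cite{ABS}. We use the following standard properties.
\begin{enumerate}
\item[(T1)] $\tau$ does not change under a null-homotopic change of frames, for instance a unipotent triangular one or one which extends over $\Delta$.
\item[(T2)] If an exact subcomplex $V'$ is spanned by frame vectors, then $\tau(V)=\tau(V')+\tau(V/V')$. Also $\tau(V[1])=-\tau(V)$.
\item[(T3)] $\tau(V)=0$ if $V$ and its frames extend to an exact complex over $\Delta$.
\item[(T4)] The Koszul complex $K$, evaluated at the points of $\Delta^*$, is exact, and $\tau(K)=\pm1$.
\item[(T5)] The group $\pi_{2n-1}(\GL_m(\C))$ is finite for $m<n$, so its image in $\pi_{2n-1}(\GL(\C))$ is zero.
\end{enumerate}

Let $C$ be as in Proposition \ref{prop:complex}, and let $r$ be the number of fixed points. Choose bases of $C$ adapted to the filtration and evaluate $C$ at the points of $\Delta^*$. This gives a based exact complex. The cone of a homotopy equivalence $C\to K[\kappa]$ is exact over all of $\Delta$. By (T1)--(T3),
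\begin{equation}\label{eq:tauC}
\tau(C)=(-1)^\kappa\tau(K).
\end{equation}

\begin{Lemma}\label{lem:eliminate}
There is a based exact complex $V$ on $\Delta^*$ with a frame $c_1,\dots,c_r$, indexed by the fixed points in the order of the filtration, such that
\begin{enumerate}
\item[(i)] $Dc_i$ lies in the span of $c_1,\dots,c_{i-1}$;
\item[(ii)] $\tau(V)=\pm d\neq0$;
\item[(iii)] there is a continuous filtered chain map $C|_{\Delta^*}\to V$ which is the identity on the quotients that belong to fixed points. The quotients of $V$ at the other steps of the filtration are zero.
\end{enumerate}
\end{Lemma}
\begin{proof}
Consider a step $C'\subset C''$ of the filtration whose quotient $K'$ is a shift of $K$. Over $\Delta^*$, the complex $K'$ has a continuous contraction $k$. Let $j:K'\to C''$ be the graded section given by the bases. Then $j':=Djk+jkD$ is a chain map, and it is again a section. Replacing $j$ by $j'$ is a unipotent change of frames. By (T1) and (T2),
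$$
\tau(C)=\tau(K')+\tau(C/j'K').
$$
The complex $C/j'K'$ is based, exact and filtered. It has the same quotients as $C$, except that $K'$ has been replaced by zero.

Repeat this for every positive critical point of $h$. The resulting complex $V$ satisfies (i) and (iii). By \eqref{eq:tauC}, Lemma \ref{lem:morse} and (T4),
$$
\tau(V)=(-1)^\kappa\Big(1-\sum_{b\ \mathrm{positive}}(-1)^{\ind b}\Big)\tau(K)=\pm d.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem A}
If $A$ has no fixed point, then all its fixed points are nondegenerate. So it suffices to prove the bounds in the nondegenerate case. Let $V$ be given by Lemma \ref{lem:eliminate}. Since $V$ is exact, $r$ is even and $g:=D+D^*$ is a map $\Delta^*\to\GL_{r/2}(\C)$. Its stable class is not zero, so (T5) gives
$$
r\geq2n.
$$
Now let $n\geq3$. We assume that $r=2n$ and derive a contradiction in three steps.

\medskip
\noindent\textbf{Step 1.} There is an integer $m$ such that all $c_i$ have degree $m-1$, $m$ or $m+1$, and the degree of $c_i$ is nondecreasing in $i$.

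\smallskip
\noindent Proof of Step 1. Suppose that an entry of the $n\x n$ matrix $g$ vanishes identically. The column containing it is a map $\Delta^*\to\C^n\setminus\{0\}$ which misses a ray, so it is null-homotopic. Taking this column is a fibration $\GL_n(\C)\to\C^n\setminus\{0\}$ whose fibre is homotopy equivalent to $\GL_{n-1}(\C)$. Hence $g$ can be deformed into the fibre. By (T5) this contradicts $\tau(V)\neq0$.

So for every pair consisting of a generator of odd degree and one of even degree, $D$ has a nonzero component from one of them to the other. Their degrees then differ by one. By Lemma \ref{lem:eliminate}(i), the one of higher degree comes later. If the odd generators occupy two different degrees, then all even generators lie in the degree between them. Thus one of the two parity classes lies in a single degree $m$, and the claim follows.

\medskip
\noindent\textbf{Step 2.} After a unipotent change of frames, the matrices of $D$ are holomorphic on $\Delta^*$.

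\smallskip
\noindent Proof of Step 2. By Step 1 we can choose steps
$$
0=C^{m-2}\subset C^{m-1}\subset C^m\subset C^{m+1}=C
$$
of the filtration such that $C^j/C^{j-1}$ contains exactly the fixed points of degree $j$. The map in Lemma \ref{lem:eliminate}(iii) is a quasi-isomorphism on every quotient of the filtration, at every point of $\Delta^*$. So at such a point the homology of $C^j/C^{j-1}$ is concentrated in degree $j$, where it is the fibre of $V_j$. The differentials of $V$ are the connecting homomorphisms of the triples $C^{j-2}\subset C^{j-1}\subset C^j$.

The complexes $C^j/C^{j-1}$ are holomorphic, and their homology has constant rank on $\Delta^*$. This makes each $V_j$ a holomorphic vector bundle and each differential a holomorphic map. The same argument applies to the intermediate steps of the filtration. It shows that the flag in $V_j$ spanned by the successive $c_i$ consists of holomorphic subbundles, and that $c_i$ is a holomorphic frame of the corresponding quotient line bundle.

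For $n\geq3$ we have $H^1(\Delta^*,\mathcal O)=0$, see \cite{Sc}. By induction, each of these extensions of trivial bundles splits holomorphically. So $V_j$ has a holomorphic frame which differs from the $c_i$ by a unipotent triangular matrix.

\medskip
\noindent\textbf{Step 3.} End of the proof.

\smallskip
By Hartogs' theorem, the matrices of Step 2 extend holomorphically to $\Delta$. Their germs at $\mathbf 1$ form a complex
$$
0\to F_{m+1}\to F_m\to F_{m-1}\to0
$$
of free modules over the regular local ring $\mathcal O_{\mathbf 1}$, which has depth $n\geq3$. The homology has finite length, because the complex is exact on $\Delta^*$. By the acyclicity lemma \cite{PS}, the complex is exact at $F_{m+1}$ and $F_m$. The remaining homology module has finite length and projective dimension at most $2<n$. By the Auslander--Buchsbaum formula it is zero.

Hence $V$ extends to an exact complex over $\Delta$. Now (T1) and (T3) give $\tau(V)=0$, which contradicts Lemma \ref{lem:eliminate}(ii). Since $r$ is even, we conclude that $r\geq2n+2$. \hfill$\square$

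\begin{Rmk}\label{rmk:rank}
The bound $2^n$ is close to a question in commutative algebra. Over a regular local ring of dimension $n$ and characteristic two, a finite free complex with nonzero homology of finite length has rank at least $2^n$, by VandeBogert \cite{V}. In other characteristics this can fail, by Iyengar and Walker \cite{IW}. If the tori $\Sigma_b$ could be discarded algebraically, the first result would give Arnold's bound for all $n$. However, they may lie between fixed points in the filtration, and the elimination in Lemma \ref{lem:eliminate} is only continuous. We have recovered holomorphic matrices only in the situation of Step 1.
\end{Rmk}

\section{On domains with a rational cylinder}

Over a rational cylinder the characteristics are not dense in the tori $T_a$, and Lemma \ref{lem:tori} fails. A Hamiltonian may then depend on $\la e,q\ra$ along that part of the boundary. We use this freedom to keep a closed curve of zeros of $\p_pH$ inside $\Omega$ while expelling all other zeros. The curve comes from the following lemma, in which $S^1=\R/\Z$.

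\begin{Lemma}\label{lem:zigzag}
There are a smooth function $\alpha(\theta,x)$ on $S^1\x\R$ and a closed embedded curve $Z\subset S^1\x[-1,1]$ such that
\begin{enumerate}
\item[(i)] in a neighbourhood of $Z$, the zero set of $\p_x\alpha$ is $Z$;
\item[(ii)] $\p_\theta\alpha>0$ on $Z$;
\item[(iii)] $Z$ meets $\{\theta=0\}$ only at $(0,0)$, and $\p_x^2\alpha(0,0)>0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put
$$
\mu(\theta,x):=x-\sin2\pi(\theta-x/4),\qquad Z:=\mu^{-1}(0),\qquad\alpha_0(\theta,x):=\int_0^x\mu(\theta,s)\,ds.
$$
The curve $Z$ is parametrized by $x=\sin2\pi t$, $\theta=t+x/4$ with $t\in S^1$. It is embedded, since it is the image of a graph under a shear, and $\int_Zd\theta=1$. On $\theta=0$ its equation is $x+\sin(\pi x/2)=0$. This forces $|x|\leq1$ and then $x=0$. Also $\p_x\mu(0,0)>0$.

We have $d\theta/dt=1+\frac\pi2\cos2\pi t<0$ near $t=\frac12$. So some arc $J\subset Z$ is mapped by $\theta$ onto an interval $I$ by an orientation-reversing diffeomorphism. Let $\gamma\geq0$ be a function supported in the interior of $I$ with $\int_I\gamma=1$. On a thin annular neighbourhood of $Z$, define a closed $1$-form $\beta$ to be $(1+\gamma(\theta))\,d\theta$ near $J$ and $d\theta$ elsewhere. Then $\int_Z\beta=1-1=0$, so $\beta$ is exact.

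Choose a smooth function $\chi$ on $S^1\x\R$ with $d\chi=\beta$ near $Z$. There we have $\p_x\chi=0$ and $\p_\theta\chi\geq1$. For large $M$, the function $\alpha:=\alpha_0+M\chi$ satisfies (i)--(iii).
\end{proof}

\begin{Prop}\label{prop:u}
Let $n\geq2$ and $d\neq0$, and let $\Gamma\subset\p B$ be any nonempty open set. There is a smooth function $u(\theta,p)$ on $S^1\x B$ such that
\begin{enumerate}
\item[(a)] $\p_\theta u=0$ on $S^1\x(\p B\setminus\Gamma)$;
\item[(b)] $\p_pu\neq0$ on $S^1\x\p B$, and $\deg(\p_pu(\theta,\cdot),B,0)=d$;
\item[(c)] $u$ has no critical point.
\end{enumerate}
\end{Prop}
\begin{proof}
Pick $a\in\Gamma$ and let $\ell(p):=-\la\nu(a),p-a\ra$. This function has no critical point. Near $a$, the hypersurface $\p B$ is a graph over its tangent plane. So there are coordinates $(x,w,y)\in\R\x\R^{n-2}\x\R$ near $a$ in which
$$
B=\{y\geq0\},\qquad\ell=\ell_0(x,w)+y.
$$
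After rescaling $x$ and $w$, we may assume that the chart contains a box
$$
\mathcal B=\{|x|\leq3,\ |w|\leq3,\ 0\leq y\leq y_1\}
$$
whose face $y=0$ lies in $\Gamma$. We first treat $d=\pm1$, changing $\ell$ only inside $\mathcal B$. With $\alpha$ and $Z$ from Lemma \ref{lem:zigzag}, put
$$
f(\theta,x,w):=d\cdot\alpha(\theta,x)+|w|^2 .
$$

\medskip
\noindent\textbf{Step 1.} We install $f$ along the face without creating zeros of $\p_p$.

\smallskip
Let $\psi(x,w)\geq0$ be supported in $\{|x|,|w|<3\}$ and equal to $1$ on $\{|x|,|w|\leq2\}$. Let $\zeta(y)$ be nonincreasing, equal to $1$ on $[0,y_1/3]$ and equal to $0$ on $[2y_1/3,y_1]$. Choose a constant $M$ with $f-\ell_0-M\leq0$ on $S^1\x\mathcal B$, and set
$$
u_0:=\ell+\psi\cdot(f-\ell_0-M)\cdot\zeta .
$$
Then $u_0=\ell$ outside $\mathcal B$, and $\p_yu_0\geq1$ in $\mathcal B$. On $\{|x|,|w|\leq2,\ y\leq y_1/3\}$ we have $u_0=f-M+y$.

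\medskip
\noindent\textbf{Step 2.} We push the curve $Z$ into the interior.

\smallskip
Put $Z_0:=Z\x\{w=0\}$. By Lemma \ref{lem:zigzag}(i), there is a function $\varrho(\theta,x,w)$ with the following properties. It is supported in $\{|x|,|w|<2\}$, it equals $1$ on an open neighbourhood $O$ of $Z_0$, and the only zeros of $\p_{(x,w)}f$ in its support are the points of $Z_0$.

Let $k:[0,\infty)\to[0,2]$ be smooth, with $k=0$ on $[1,\infty)$, $k'(0)=-2$, and $k''>0$ on $[0,1)$. For $0<\epsilon<y_1/3$ set
$$
u:=u_0+\epsilon\,\varrho(\theta,x,w)\,k(y/\epsilon).
$$
Property (a) is clear. We determine the zeros of $\p_pu$. By Step 1 there are none unless $y\leq\epsilon$ and $(\theta,x,w)\in\operatorname{supp}\varrho$. In that region
$$
\p_{(x,w)}u=\p_{(x,w)}f+\epsilon\,k(y/\epsilon)\,\p_{(x,w)}\varrho .
$$
On the compact set $\operatorname{supp}\varrho\setminus O$ the first term is bounded away from zero. So for small $\epsilon$ there are no zeros over this set. Over $O$ we have
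$$
u=f-M+y+\epsilon\,k(y/\epsilon).
$$
Here $\p_{(x,w)}u$ vanishes exactly on $Z_0$, and $\p_yu=1+k'(y/\epsilon)$ vanishes at exactly one value $y_*\in(0,\epsilon)$. Thus
$$
\{\p_pu=0\}=Z_0\x\{y_*\}.
$$
This set lies in the interior, and $\p_\theta u=d\cdot\p_\theta\alpha\neq0$ on it. This proves (c) and the first part of (b).

By Lemma \ref{lem:zigzag}(iii), the function $u(0,\cdot)$ has a single critical point. Its Hessian there is block diagonal, with blocks $d\cdot\p_x^2\alpha(0,0)$, $2I_{n-2}$ and $k''(y_*/\epsilon)/\epsilon$. The determinant has the sign of $d$, so the degree is $d$.

For general $d$, we perform the construction with the sign of $d$ in $|d|$ disjoint boxes of the same chart.
\end{proof}

\noindent\textbf{Proof of Theorem B.}
Let $\la\nu,e\ra=0$ on $\Gamma$, where $e\in\Z^n\setminus\{0\}$. Take $u$ from Proposition \ref{prop:u} and put
$$
H(q,p):=u\big(\la e,q\ra,p\big).
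$$
Hamilton's equations are $\dot q=\p_pu$ and $\dot p=-(\p_\theta u)\,e$. On $\p\Omega$ we get
$$
\la\nu,\dot p\ra=-(\p_\theta u)\la\nu,e\ra=0,
$$
because the second factor vanishes over $\Gamma$ and the first one vanishes elsewhere by (a). So the flow $\phi^t$ preserves $\Omega$ and consists of globally canonical diffeomorphisms.

The displacement of $\phi^t$ is $t\,\p_pu+O(t^2)$, uniformly on $\Omega$. By (b), $\phi^t$ is linked with linking number $d$ for small $t>0$. By (c), the Hamiltonian vector field has no zero on the compact set $\Omega$. Therefore $\phi^t$ has no fixed point for small $t>0$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Corollary B.}
Apply Proposition \ref{prop:u} with $\Gamma=\p B$, and extend $u(q_1,p)$ to a compactly supported function $H$ on $T^*\T^n$. The last paragraph of the previous proof shows that $tH$ has the required properties for small $t>0$. \hfill$\square$

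\medskip
\noindent\textbf{Proof of Corollary C.}
Combine Theorems A and B, noting that $2n=2^n$ for $n=2$ and $2n+2=2^n$ for $n=3$. \hfill$\square$

\begin{thebibliography}{ABS}

\bibitem[AF]{AF} P. Albers, U. Frauenfelder, {\em Leaf-wise intersections and Rabinowitz Floer homology}, J. Topol. Anal. 2 (2010), 77--98.

\bibitem[AP]{AP} C. Allday, V. Puppe, {\em Cohomological methods in transformation groups}, Cambridge University Press, 1993.

\bibitem[Ar1]{Ar1} V. I. Arnold, {\em Sur une propri\'et\'e topologique des applications globalement canoniques de la m\'ecanique classique}, C. R. Acad. Sci. Paris 261 (1965), 3719--3722.

\bibitem[Ar2]{Ar2} V. I. Arnold, {\em Arnold's problems}, Springer and PHASIS, 2004.

\bibitem[ABS]{ABS} M. F. Atiyah, R. Bott, A. Shapiro, {\em Clifford modules}, Topology 3 (1964), suppl. 1, 3--38.

\bibitem[ABI]{ABI} L. L. Avramov, R.-O. Buchweitz, S. Iyengar, {\em Class and rank of differential modules}, Invent. Math. 169 (2007), 1--35.

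\bibitem[BG]{BG} A. Banyaga, C. Gol\'e, {\em A remark on a conjecture of Arnold: linked spheres and fixed points}, in: Hamiltonian systems and celestial mechanics, World Scientific, 1993. The proof is reproduced in \cite[Appendix B]{Go}.

\bibitem[Ch]{Ch} M. Chaperon, {\em Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris 298 (1984), 293--296.

\bibitem[CF]{CF} K. Cieliebak, U. Frauenfelder, {\em A Floer homology for exact contact embeddings}, Pacific J. Math. 239 (2009), 251--316.

\bibitem[CZ]{CZ} C. Conley, E. Zehnder, {\em The Birkhoff--Lewis fixed point theorem and a conjecture of V. I. Arnold}, Invent. Math. 73 (1983), 33--49.

\bibitem[FG]{FG} A. Fonda, P. Gidoni, {\em An avoiding cones condition for the Poincar\'e--Birkhoff theorem}, J. Differential Equations 262 (2017), 1064--1084.

\bibitem[FU1]{FU1} A. Fonda, A. J. Ure\~na, {\em A higher dimensional Poincar\'e--Birkhoff theorem for Hamiltonian flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 679--698.

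\bibitem[FU2]{FU2} A. Fonda, A. J. Ure\~na, {\em A Poincar\'e--Birkhoff theorem for Hamiltonian flows on nonconvex domains}, arXiv:1805.02980.

\bibitem[Go]{Go} C. Gol\'e, {\em Periodic orbits for Hamiltonian systems in cotangent bundles}, Trans. Amer. Math. Soc. 343 (1994), 327--347; arXiv:math/9201297.

\bibitem[IW]{IW} S. B. Iyengar, M. E. Walker, {\em Examples of finite free complexes of small rank and small homology}, Acta Math. 221 (2018), 143--158.

\bibitem[Ka]{Ka} J. Kang, {\em Generalized Rabinowitz Floer homology and coisotropic intersections}, arXiv:1003.1009.

\bibitem[LS]{LS} F. Laudenbach, J.-C. Sikorav, {\em Persistance d'intersection avec la section nulle au cours d'une isotopie hamiltonienne dans un fibr\'e cotangent}, Invent. Math. 82 (1985), 349--357.

\bibitem[Mo]{Mo} M. Morse, {\em Singular points of vector fields under general boundary conditions}, Amer. J. Math. 51 (1929), 165--178.

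\bibitem[PS]{PS} C. Peskine, L. Szpiro, {\em Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973), 47--119.

\bibitem[Sc]{Sc} G. Scheja, {\em Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen}, Math. Ann. 144 (1961), 345--360.

\bibitem[Si]{Si} J.-C. Sikorav, {\em Probl\`emes d'intersections et de points fixes en g\'eom\'etrie hamiltonienne}, Comment. Math. Helv. 62 (1987), 62--73.

\bibitem[V]{V} K. VandeBogert, {\em Carlsson's conjecture and the generalized total rank conjecture in characteristic two}, arXiv:2607.22844.

\end{thebibliography}
\end{document}
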